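\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introMain}{Theorem \ref{thm_Main}}
\newtheorem*{introCases}{Corollary \ref{cor_Cases}}
\newtheorem*{introSimple}{Theorem \ref{thm_Simple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sh}{\operatorname{Sh}}
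\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Hodge groups and the $\ell$-adic monodromy of a product of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1,A_2$ be abelian varieties over a finitely generated field of characteristic zero. We compute the $\ell$-adic monodromy group of $A_1\times A_2$ from those of the factors and from the Hodge group of the product, unless $A_1$ and $A_2$ are both counterexamples to the Mumford--Tate conjecture, of one of two explicit kinds. Outside this case, the two Galois representations are independent exactly when the two Hodge structures are.
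\end{abstract}

\section{Introduction}

An abelian variety $A$ over a finitely generated subfield $K$ of $\C$ gives rise to its Hodge group $H(A)$ and, for each prime $\ell$, to a group $H_\ell(A)$ describing the Galois action on the Tate module. For two abelian varieties there is an inclusion $H_\ell(A_1\times A_2)\subseteq H_\ell(A_1)\times H_\ell(A_2)$, and we ask when it is an equality.

Lombardo \cite[Theorem 4.1]{Lombardo}, adapting a result of Hazama \cite{Hazama}, showed that equality follows from $\Hom_{\overline K}(A_1,A_2)=0$ under three conditions. The groups $H_\ell(A_i)$ must be semisimple. Only one simple factor may act on each irreducible constituent of either Tate module. Finally, isomorphic simple factors must act through a single highest weight, fixed by all automorphisms. In general the vanishing of $\Hom$ is not sufficient, and the expected criterion is $H(A_1\times A_2)=H(A_1)\times H(A_2)$. This criterion is known when the Mumford--Tate conjecture holds for \emph{both} factors, by work of Vasiu \cite[Theorem 1.3.7]{Vasiu}, who had to exclude one type of group, and of Commelin \cite{Commelin}.

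We prove it without assuming the conjecture for either factor. The first two of Lombardo's conditions disappear, and all that remains of the third is the exclusion of the following list.

\begin{definition}\label{def_Exceptional}
A triple $(\fk,X_1,X_2)$, formed by a simple Lie algebra over $\Ql$ and two of its irreducible representations, is \textbf{exceptional} if either
\begin{enumerate}
\item $\fk=\mathfrak{sl}_m$, $X_1=\bigwedge^a\operatorname{Std}$ and $X_2=\bigwedge^b\operatorname{Std}$, where $2\le a,b\le m-2$ and $b\notin\{a,m-a\}$; or
\item $\fk=\mathfrak{so}_{4r}$ with $r\ge 3$, and $X_1,X_2$ are the two different half-spin representations.
\end{enumerate}
\end{definition}

\begin{introMain}
Let $A_1,A_2$ be abelian varieties over a finitely generated subfield of $\C$, and let $\ell$ be a prime. At least one of the following holds.
\begin{enumerate}
\item[(a)] We have
\[
H_\ell(A_1\times A_2)=\Big(H(A_1\times A_2)_{\Q_\ell}\cap\big(H_\ell(A_1)\times H_\ell(A_2)\big)\Big)^0 .
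\]
Moreover $H_\ell(A_1\times A_2)=H_\ell(A_1)\times H_\ell(A_2)$ if and only if $H(A_1\times A_2)=H(A_1)\times H(A_2)$.
\item[(b)] The Mumford--Tate conjecture is false both for $A_1$ and for $A_2$. In addition, some simple factor $\fk$ of $\Lie H_\ell(A_1\times A_2)\otimes\Ql$ acts nontrivially on both Tate modules, and $(\fk,X_1,X_2)$ is exceptional for all nontrivial irreducible $\fk$-submodules $X_i\subseteq V_\ell(A_i)\otimes\Ql$.
\end{enumerate}
\end{introMain}

In particular, a hypothesis on one factor is enough, and the other can be arbitrary.

\begin{introCases}
Statement (a) holds for every $\ell$ in each of the following cases:
\begin{enumerate}
\item the Mumford--Tate conjecture holds for $A_1$;
\item the geometrically simple factors of $A_1$ have dimension at most $9$;
\item $\dim A_1+\dim A_2\le 24$;
\item $A_1\times A_2$ has no geometrically simple factor of type IV, and $A_1$ has none of relative dimension divisible by $16$.
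\end{enumerate}
\end{introCases}

Case (b) should never occur, but we have not been able to exclude it. We do show that it is rare: in a family of abelian varieties with pairwise independent Hodge groups, each member $A$ is $\ell$-adically independent of all but at most $\frac12\dim A$ of the others (corollary \ref{cor_Family}).

The main difficulty is that a simple factor of $H_\ell(A)$ need not, a priori, be visible in the Hodge group. For instance, Faltings' theorem and the classification of minuscule weights allow $H_\ell(A)$ to be a form of $\operatorname{SL}_2^3$ inside $H(A)=\operatorname{Sp}_8$. In section \ref{sect_Simple} we exclude all such hidden tensor decompositions.

\begin{introSimple}
Let $A$ be an abelian variety over a finitely generated subfield of $\C$. The image of $\Lie H_\ell(A)\otimes\Ql$ in each simple factor of $\Lie H(A)\otimes\Ql$ is simple.
\end{introSimple}

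The idea is as follows. If the image had two simple factors, the first would define a Galois-stable Hecke orbit in a Shimura variety. The second would supply an endomorphism, modulo one prime, carried by every member of that orbit. After adding level structure, the orbit occupies only a small part of the special fibre. An interpolation determinant is then too divisible for its height, while a zero estimate shows that it is nonzero.

Interpolation determinants are due to Laurent \cite{Laurent}. The use of \'etale covers to strengthen a determinant method appears in \cite{ELV}, and the use of endomorphisms over finite fields to study Hecke orbits appears in \cite{Chai}. Our zero estimate follows the pattern of \cite{MW}, with a monodromy argument in the spirit of \cite{EY}. In section \ref{sect_Products} we deduce theorem \ref{thm_Main} by combining a construction of Deligne with Faltings' theorem, a strategy taken from \cite{Vasiu} and \cite{Commelin}. Section \ref{sect_Applications} contains the corollaries.

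\section{Preliminaries}

\subsection{Notation}
Let $A$ be an abelian variety over a finitely generated field $K\subset\C$. We put $V(A)=H_1(A(\C),\Q)$ and identify $V(A)\otimes\Q_\ell$ with the rational Tate module $V_\ell(A)$. Let $\mu$ be the cocharacter with weight $1$ on $V(A)^{-1,0}$ and weight $0$ on $V(A)^{0,-1}$. The Mumford--Tate group $\MT(A)$ is the smallest $\Q$-subgroup of $\operatorname{GL}(V(A))$ through which $\mu$ factors. The group $G_\ell(A)$ is the Zariski closure of the image of the Galois representation $\rho_\ell$ on $V_\ell(A)$. We set
\[
H(A)=\big(\MT(A)\cap\operatorname{SL}(V(A))\big)^0,\qquad H_\ell(A)=\big(G_\ell(A)\cap\operatorname{SL}(V_\ell(A))\big)^0,
\]
\[
\fg(A)=\Lie H(A)^{\operatorname{der}}\otimes\Ql,\qquad \fh(A)=\Lie H_\ell(A)^{\operatorname{der}}\otimes\Ql .
\]
These four objects are unchanged by finite extensions of $K$. Those of a product project onto those of each factor. The Mumford--Tate conjecture asserts that $H_\ell(A)=H(A)_{\Q_\ell}$.

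We fix an embedding $\Qb\subset\Ql$. A \textbf{Hodge cocharacter} is an $\MT(A)(\Ql)$-conjugate of $\iota\mu$, for some isomorphism $\iota:\C\to\Ql$. For a cocharacter $\nu$ of $\MT(A)$ we write $\nu^{\operatorname{ss}}$ for the component of its derivative in the derived Lie algebra.

\subsection{Known results}

\begin{theorem}\label{thm_Known}
Let $A$ be an abelian variety over a finitely generated subfield of $\C$.
\begin{enumerate}
\item (Borovoi, Deligne, Piatetski-Shapiro; \cite[I]{DMOS}) We have $G_\ell(A)^0\subseteq\MT(A)_{\Q_\ell}$.
\item (Faltings \cite{Faltings,FW}) The group $G_\ell(A)^0$ is reductive, and it has the same commutant in $\End V_\ell(A)$ as $\MT(A)_{\Q_\ell}$.
\item (\cite[Theorem 1.3.1]{Vasiu}) These two groups have the same connected centre.
\item (Pink \cite[Corollary 5.11]{Pink}) Every simple factor $\fk$ of $\fh(A)$ is classical, and every nontrivial irreducible $\fk$-submodule of $V_\ell(A)\otimes\Ql$ is minuscule.
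\item (Serre, Noot \cite[Proposition 1.3]{Noot}) For each $\ell$, the variety $A$ has a specialization over a number field with the same groups $\MT$ and $G_\ell$, under compatible identifications of the homology groups and Tate modules.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_NumberField}
Suppose that $K$ is a number field and $G_\ell(A)$ is connected.
\begin{enumerate}
\item (Serre; \cite[Corollary 3.8]{Chi}) There is a place $v\nmid\ell$ of good reduction whose Frobenius elements each generate a Zariski dense subgroup of a maximal torus of $G_\ell(A)$.
\item Every Hodge cocharacter is $\MT(A)(\Ql)$-conjugate to a cocharacter of $G_\ell(A)$.
\item Let $\psi:\Gal(\Qb/K)\to\Ql^\times$ be a character that is Hodge--Tate at the places above $\ell$. On an open subgroup, $\psi$ is the composite of the $\ell$-adic representation of a CM abelian variety $C$ with a character of $\MT(C)_{\Ql}$.
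\end{enumerate}
\end{theorem}

Part 2 is a form of the theorem of Blasius and Wintenberger \cite{Blasius} that the $\ell$-adic de Rham comparison respects Hodge classes: $\iota\mu$ is conjugate to the Hodge--Tate cocharacter attached to $\iota|_K$. Part 3 combines \cite[Chapter III]{Serre} with the theory of complex multiplication \cite[IV]{DMOS}.

We also need a standard height estimate.

\begin{theorem}\label{thm_Heights}
Let $\cY$ be a fibre power of the universal abelian scheme over a fine moduli space of polarized abelian varieties over $\Q$. Let $h$ be the Weil height attached to a projective immersion of $\cY$, and fix an abelian variety $B/\Qb$. If $y\in\cY(\Qb)$ is a torsion point lying over an abelian variety related to $B$ by an isogeny of degree $\delta$, then $h(y)\ll 1+\log\delta$.
\end{theorem}

Indeed, such an isogeny changes the Faltings height by at most $\frac12\log\delta$, and the height of the moduli point is linearly bounded by the Faltings height \cite{Faltings}. (One reduces to principal polarizations by an isogeny of bounded degree.) The height of a torsion point is linearly bounded by that of the moduli point, by the theorem of Silverman and Tate \cite[Appendix A]{DGH}.

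\section{Preliminary lemmas}

In this section $A$ is defined over a number field and $G=\MT(A)$. Every complex conjugation acts on the Dynkin diagram of $G$ by the opposition involution \cite[2.3.4]{Deligne}. Hence each simple factor of $\fg(A)$ is defined over a totally real field, and each dominant weight is defined over a CM field.

\begin{lemma}\label{lemma_Descent}
Let $B$ be a complex abelian variety such that $\MT(A\times B)\to\MT(A)$ is an isomorphism on derived Lie algebras. Then $B$ is defined over a number field, and $\fh(A\times B)\to\fh(A)$ is an isomorphism.
\end{lemma}
\begin{proof}
The Shimura variety of $\MT(A\times B)$ maps to that of $\MT(A)$, and each maps to a Siegel modular variety. These morphisms have finite fibres and are defined over $\Qb$. Since the point defined by $A$ is algebraic, so is the point defined by $A\times B$. The map $\fh(A\times B)\to\fh(A)$ is onto, and it is injective by theorem \ref{thm_Known}(1).
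\end{proof}

\begin{definition}
An irreducible representation $X$ of $\fg(A)$ is \textbf{admissible} if, for every Hodge cocharacter $\nu$, the eigenvalues of $\nu^{\operatorname{ss}}$ on $X$ lie in an interval of length $1$.
\end{definition}

The dual of an admissible representation is admissible. An irreducible constituent of $V(A)\otimes\Ql$ is a tensor product of representations of the simple factors of $\fg(A)$. Each tensor factor is admissible, because the lengths of the intervals add up. The next lemma is a version of \cite[Proposition 2.3.10]{Deligne}.

\begin{lemma}\label{lemma_Deligne}
Every admissible representation $X$ occurs in $V(B)\otimes\Ql$ for some $B$ as in lemma \ref{lemma_Descent}.
\end{lemma}
\begin{proof}
Let $\tilde G$ be the simply connected cover of $G^{\operatorname{der}}$. Some multiple of $X$ has a model $U$ over a CM field $E$. Regard $U$ as a $\Q$-representation of $\tilde G$ and write $U\otimes\C=\bigoplus_{\tau:E\to\C}U_\tau$. Each $U_\tau$ is a multiple of a conjugate of $X$, and $U_{\bar\tau}\cong U_\tau^\vee$.

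By admissibility, $\mu^{\operatorname{ss}}$ either vanishes on $U_\tau$ or has exactly two eigenvalues $a_\tau,a_\tau+1$ there, with $a_{\bar\tau}=-1-a_\tau$. In the second case put $c_\tau=-a_\tau$. In the first, choose $c_\tau\in\{0,1\}$ with $c_\tau+c_{\bar\tau}=1$. Let $c$ act on $U_\tau$ by $c_\tau$. Then $e=\mu^{\operatorname{ss}}+c$ is a projector with $e+\bar e=1$, so it defines a Hodge structure of type $\{(-1,0),(0,-1)\}$ on $U$.

The circle group of this Hodge structure lies in the image of $\tilde G\times E^1$, where $E^1$ is the norm-one torus of $E$. Since $E^1(\R)$ is compact, the Weil operator induces a Cartan involution of that image. Thus $U$ is polarizable, and $U=V(B)$ for a complex abelian variety $B$. The group $\MT(A\times B)$ lies in the product of the image of $\tilde G$ with a torus centralizing it, and it surjects onto $G$. Its derived Lie algebra is therefore that of $G$.
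\end{proof}

\begin{proposition}\label{prop_Admissible}
Let $X,X'$ be admissible representations of $\fg(A)$. Then $X$ is irreducible under $\fh(A)$, and its nontrivial tensor factors under $\fh(A)$ are minuscule. If $X\cong X'$ as $\fh(A)$-modules, then $X\cong X'$ as $\fg(A)$-modules.
\end{proposition}
\begin{proof}
By lemmas \ref{lemma_Descent} and \ref{lemma_Deligne} we may enlarge $A$ and $K$ so that $X,X'$ come from irreducible $G$-submodules $W,W'$ of $V(A)\otimes\Ql$, and so that $G_\ell(A)$ is connected. The first assertion then follows from parts 2 and 4 of theorem \ref{thm_Known}.

Suppose that $W\cong W'$ under $\fh(A)$. The line $\Hom_{\fh(A)}(W,W')$ carries a character $\psi$ of $G_\ell(A)$, and $W\otimes\psi\cong W'$. As a Galois character, $\psi$ is Hodge--Tate. By theorem \ref{thm_NumberField}(3), after multiplying $A$ by a CM abelian variety we may assume that $\psi$ extends to a character of $G$.

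By theorem \ref{thm_Known}(3), the connected centre of $G$ acts in the same way on $W\otimes\psi$ and $W'$. These two $G$-modules therefore have the same determinant. So the weights of a Hodge cocharacter on $W\otimes\psi$ are integers that differ by at most $1$ and have mean in $[0,1]$. They must all lie in $\{0,1\}$.

It follows that the irreducible $\Q$-representation of $G$ containing $W\otimes\psi$ is a polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$. Write it as $V(B)$. Then $\MT(A\times B)=G$, and lemma \ref{lemma_Descent} applies. Theorem \ref{thm_Known}(2) for $A\times B$ shows that the Galois isomorphism $W\otimes\psi\cong W'$ is $G$-equivariant.
\end{proof}

The last lemma bounds spaces of sections uniformly in \'etale covers.

\begin{lemma}\label{lemma_Sections}
Let $E$ be a projective scheme of dimension at most $d$ over an algebraically closed field, and let $\mathcal A_1,\mathcal A_2$ be line bundles on $E$. There is a constant $C$ with the following property. For every finite \'etale $E'\to E$ whose fibres have at most $\delta$ points, and all $a,b\ge0$,
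\[
h^0(E',\mathcal A_1^a\otimes\mathcal A_2^b)\le C\delta\,(a+b+1)^d .
\]
\end{lemma}
\begin{proof}
The sheaf $\cO_E$ has a finite filtration whose quotients are ideal sheaves on integral closed subschemes. By flatness we may therefore assume that $E$ is integral, so that $E'$ is reduced. Choose a very ample $\mathcal A$ into which $\mathcal A_1$ and $\mathcal A_2$ inject. It suffices to bound the sections of $\mathcal A^{a+b+1}$ on the irreducible components of $E'$.

For an ample and globally generated line bundle on an integral projective variety, $h^0$ is at most the degree plus the dimension. There are at most $\delta$ components, and their degrees add up to at most $\delta(a+b+1)^d\deg_{\mathcal A}E$.
\end{proof}

\section{The image of $H_\ell$ in a simple factor of the Hodge group}\label{sect_Simple}

\begin{theorem}\label{thm_Simple}
Let $A$ be an abelian variety over a finitely generated subfield of $\C$. The image of $\Lie H_\ell(A)\otimes\Ql$ in each simple factor of $\Lie H(A)\otimes\Ql$ is simple.
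\end{theorem}

By theorem \ref{thm_Known}(5) we may assume that $K$ is a number field and that $G_\ell(A)$ is connected. Put $G=\MT(A)$, and let $\fs$ be a simple factor of $\fg(A)$. By parts 2 and 3 of theorem \ref{thm_Known}, the image in $\fs$ is that of $\fh(A)$ and is nonzero. \emph{For the rest of this section we suppose that two different simple factors $\fh_1,\fh_2$ of $\fh(A)$ have nonzero image in $\fs$,} and we derive a contradiction.

\subsection{A Galois-stable Hecke orbit}

\paragraph{The coefficient field.} Choose $v$ as in theorem \ref{thm_NumberField}(1), with residue characteristic $p$. Fix a place $w$ of $\Qb$ above $v$, with residue field $\kappa$. Let $\pi$ be the Frobenius endomorphism of the reduction of $A$, and let $T$ be the Zariski closure of $\pi^{\Z}$ in the unit group of $\Q[\pi]$. Through $w$, the group $T_{\Q_\ell}$ is a maximal torus of $G_\ell(A)$.

The Cartan subalgebra $\ft_2=\fh_2\cap\Lie T_{\Ql}$ is spanned by coroots. These are cocharacters of $T$ killed by the multiplier character. Every complex conjugation sends an eigenvalue $\alpha$ of $\pi$ to $\mathrm Nv/\alpha$, so it acts on such cocharacters by $-1$. Hence $\ft_2$ is defined over a totally real field.

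Choose a totally real number field $F_0\subset\Qb$ over which $\fs$ and $\ft_2$ are defined, and whose closure $L$ in $\Ql$ splits $T$. This is possible because every finite extension of $\Q_\ell$ is generated by a totally real algebraic number.

Let $q\neq\ell$ be an odd prime that splits completely in $F_0$. Choose a totally positive $a\in F_0$ that is a square in $L$ and has odd valuation at exactly one place above $q$. Put $F=F_0(\sqrt a)$. The inclusion $F_0\subset L$ extends to two embeddings $F\to L$. They define different places $\lambda,\lambda'$, both with completion $L$. We claim that
\begin{equation}\label{eq_Subfields}
\text{every proper subfield of $F$ is contained in $F_0$.}
\end{equation}
Indeed, if $F'\not\subseteq F_0$ then $F=F'F_0$, so some place $\mathfrak q'$ of $F'$ is ramified over $q$. Every place of $F$ above $\mathfrak q'$ is then ramified over $q$. But $F$ has only one place ramified over $q$, and its local degree over $\Q_q$ is $2$. Hence $[F:F']=1$.

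\paragraph{The abelian variety and its endomorphism.} Let $\fs_F$ be the $F$-form of $\fs$, and let $\cG$ be the simply connected $F$-group with Lie algebra $\fs_F$. The subspace
\[
W=\fs_F\cdot(V(A)\otimes F)\subseteq V(A)\otimes F
\]
is stable under $G$ and $F$. So $W=V(B)$ for an $\cO_F$-stable abelian subvariety $B$ of $A\otimes\cO_F$, which is defined over $K$ because $G_\ell(A)$ is connected. Put $\Lambda=H_1(B(\C),\Z)$ and $\hat\Lambda=\Lambda\otimes\hat\Z$. We polarize $B$ using a polarization of $A$ and the trace form of $F$. The group $\cG$ acts on $W$ with finite kernel, preserves the polarization, and is normalized by $G$.

Let $\bar B/\kappa$ be the reduction of $B$. The algebra $\Q[\pi]\otimes F$ acts on $\bar B$ up to isogeny, and it contains the $F$-form of $\ft_2$. Let $\mathcal E\subseteq\End^0(\bar B)$ be the subalgebra generated by $F$ and this $F$-form. It is \'etale over $\Q$, so $\mathcal E=\Q[z]$ for some $z\in\End(\bar B)$. Through $w$, the endomorphism $z$ acts on $\Lambda\otimes\Z_\ell$.

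The algebra $\fh_1$ is defined and split over $L$. Let $N\subseteq\cG(F_\lambda)$ be the group of $L$-points of the connected subgroup whose Lie algebra is the image of $\fh_1$ in $\fs$. The Galois group acts on $\cG(F_\lambda)$ and $\cG(F_{\lambda'})$ by ${}^\sigma g=\rho_\ell(\sigma)g\rho_\ell(\sigma)^{-1}$, and it preserves $N$. The image of $\ft_2$ in $\fs$ is nonzero and commutes with that of $\fh_1$. Therefore
\begin{equation}\label{eq_Commute}
\text{$z$ commutes with $N$, but with no open subgroup of $\cG(F_{\lambda'})$.}
\end{equation}

\paragraph{The Shimura variety.} Let $e$ be the degree of the polarization of $B$, and let $\dagger$ be the Rosati involution. Take a large integer $n_0$, prime to $p\ell$, with
\begin{equation}\label{eq_Level}
n_0^2>4e\tr(zz^\dagger).
\end{equation}
Let $\cM$ be the fine moduli scheme over $\Z[1/n_0]$ of abelian schemes of dimension $\dim B$, with a polarization of degree $e$ and a basis of the $n_0$-torsion. It is quasi-projective \cite[Theorem 7.9]{GIT}. Let $\mathcal B\to\cM$ be the universal abelian scheme.

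From now on we enlarge $K$ when convenient, keeping $\pi$, $z$ and $w$, and letting $v$ denote the place below $w$. In particular we fix a $K$-rational level structure on $B$.

For $g\in\cG(F_\lambda)$, the lattice $W\cap g\hat\Lambda$ defines an abelian variety $B_g$ with a quasi-isogeny to $B$ of $\ell$-power degree. It inherits a polarization of degree $e$ and a level structure, so it defines a point $x_g\in\cM(\Qb)$. We have
\[
\sigma(x_g)=x_{{}^\sigma g}\qquad\text{for }\sigma\in\Gal(\Qb/K).
\]

Let $x$ be the complex structure on $W\otimes\R$ defined by $B$, and let $\cD=\cG(F\otimes\R)\cdot x$. This is a Hermitian symmetric domain. Its dimension $d$ is positive, since otherwise $G$ would centralize $\fs$. In particular $\cG$ has strong approximation.

Choose a compact open subgroup $U^\lambda\times U_\lambda$ of the finite adelic points of $\cG$, with $U_\lambda\subset\cG(F_\lambda)$, that preserves $\hat\Lambda$ and the level structure. We take $U^\lambda$ so small that $\Gamma=\cG(F)\cap U^\lambda$ is neat. For a compact open subgroup $U'\subset\cG(F_\lambda)$ put
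\[
\Sh(U')=\Gamma\backslash\big(\cD\times\cG(F_\lambda)/U'\big)=(\Gamma\cap U')\backslash\cD .
\]
This is a smooth connected variety. There is a finite morphism $\Sh(U_\lambda)\to\cM_\C$ sending $[x,g]$ to $x_g$.

Finally, $N$ contains the image of a homomorphism from $\operatorname{SL}_2(L)$ with finite kernel. Such a group has exponential volume growth. We can therefore fix a compact, Galois-stable subset $\Omega\subset N$, containing $1$, such that
\begin{equation}\label{eq_Growth}
|\Omega^sU_\lambda/U_\lambda|\gg 2^s .
\end{equation}
Here $\Omega^s$ is the set of products of $s$ elements of $\Omega$. All implied constants below may depend on the data fixed so far.

\subsection{A zero estimate}

The canonical bundle of $\Sh(U')$ extends to an ample line bundle on the Baily--Borel compactification, compatibly with changes of level \cite{Mumford}. A \emph{form of weight $k$} is a section of its $k$-th power. The \emph{degree} of a subvariety is the degree of its closure for this bundle, a positive integer. Every subvariety has finite volume for the invariant metric.

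A \emph{sheet} is an irreducible analytic component $X\subseteq\cD$ of the preimage of an irreducible closed subvariety of some $\Sh(U')$. Let $\Pi$ be its stabilizer in $\Gamma$. For all $g$ and $U'$, the image $[X,g]$ of $X\times\{g\}$ in $\Sh(U')$ is an irreducible closed subvariety, birational to $(\Pi\cap gU'g^{-1})\backslash X$. We have $[X,g]=[X,g']$ if and only if $g'\in\Pi gU'$.

\begin{lemma}\label{lemma_Bounded}
If a sheet $X\neq\cD$ contains $x$, then $\Pi$ is relatively compact in $\cG(F_\lambda)$.
\end{lemma}
\begin{proof}
If $X=\{x\}$, then $\Pi$ acts on $W$ by Hodge automorphisms. It commutes with $G$, hence with $\fs$, so it is central in $\cG$ and finite.

Suppose that $\dim X>0$. The group $\Pi_0=\Pi\cap U_\lambda$ is the monodromy group of a resolution of $[X,1]\subset\Sh(U_\lambda)$. Let $\fp\subseteq\fs_F$ be the Lie algebra of its Zariski closure in $\operatorname{Res}_{F/\Q}\cG$. It is nonzero because the Hodge structure varies along $X$. It is normalized by $\Pi$, which commensurates $\Pi_0$. By \cite[Theorem 1]{Andre} it is also normalized by the generic Mumford--Tate group on $X$. As $x\in X$, it is normalized by $G$.

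Write $\fs_F\otimes_\Q\Qb=\bigoplus_{\iota:F\to\Qb}\fs_\iota$. Each $\fs_\iota$ is an irreducible $G$-module in which $\fp$ has nonzero image. So $\fp\otimes\Qb$ surjects onto every $\fs_\iota$, and in particular it is semisimple. Call two embeddings equivalent if the corresponding surjections have the same kernel. This relation is Galois-invariant, so it is the relation of agreeing on some subfield $F'\subseteq F$.

If $F'\neq F$, then by \eqref{eq_Subfields} the embeddings defining $\lambda$ and $\lambda'$ are equivalent. The image of $\fp\otimes\Qb$ in the sum of the two corresponding factors is then the graph of an isomorphism, which intertwines the two adjoint actions of $\Pi$. Since $\Pi\subset U^\lambda$ is bounded at $\lambda'$, it is bounded at $\lambda$.

If $F'=F$, then $\fp=\fs_F$ and $\Pi$ is Zariski dense. The Lie algebra of the stabilizer of $X$ in $\cG(F\otimes\R)$ is therefore an ideal. Suppose that it contains a noncompact factor. By strong approximation, the orbit of $x$ under that factor has dense image in $\Sh(U_\lambda)$. This forces $X=\cD$, which is excluded. Hence the stabilizer acts on $\cD$ through a discrete group, and the neat group $\Pi$ acts freely and properly discontinuously. Since $\Pi_0\backslash X$ has finite volume, $\Pi_0$ has finite index in $\Pi$.
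\end{proof}

\begin{proposition}\label{prop_Zero}
Let $f$ be a nonzero form of weight $k\ge2$ on $\Sh(U_\lambda)$. If $f$ vanishes at $[x,g]$ for all $g\in\Omega^n$, then $n\ll\log k$.
\end{proposition}
\begin{proof}
For $0\le r\le n$ put $U_r=\bigcap_{g\in\Omega^r}gU_\lambda g^{-1}$. This subgroup has index $\exp(O(r))$ in $U_\lambda$. Each $g\in\Omega^r$ defines a finite \'etale map $\Sh(U_r)\to\Sh(U_\lambda)$ by $[y,g']\mapsto[y,g'g]$. Let $Y_r$ be the common zero locus of the pullbacks of $f$ by these maps. By B\'ezout's inequality, the degrees of the irreducible components of $Y_r$ add up to at most
\begin{equation}\label{eq_Bezout}
k^d\deg\Sh(U_r)\le k^d\exp(O(r+1)).
\end{equation}
The locus $Y_r$ contains $[x,g_0]$ for all $g_0\in\Omega^{n-r}$. Let $d_r$ be the largest dimension of $Y_r$ at one of these points. Then $d>d_0\ge d_1\ge\dots\ge d_n\ge0$.

Suppose that $d_r=d_{r+s}$. Choose $g_0\in\Omega^{n-r-s}$ and a sheet $X\ni x$ of dimension $d_r$ with $[X,g_0]\subseteq Y_{r+s}$. For $g\in\Omega^s$, the subvariety $[X,g_0g]$ of $\Sh(U_r)$ lies in $Y_r$ and contains $[x,g_0g]$. By the definition of $d_r$, it is an irreducible component of $Y_r$.

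By lemma \ref{lemma_Bounded}, the stabilizer $\Pi$ of $X$ lies in a compact open subgroup $U'$. For every $g'$, the degree of $[X,g']$ in $\Sh(U_r)$ is $[\Pi:\Pi\cap g'U_rg'^{-1}]$ times the degree of $[X,1]$ in $\Sh(U')$. It is thus at least $|\Pi g'U_r/U_r|$. Summing over the double cosets that meet $g_0\Omega^s$, we find that the components of $Y_r$ have total degree at least
\[
|\Omega^sU_r/U_r|\gg2^s,
\]
by \eqref{eq_Growth}. Comparison with \eqref{eq_Bezout} gives $s\ll r+\log k$. Since $d_r$ takes at most $d$ values, at most $d$ applications of this bound give $n\ll\log k$.
\end{proof}

\subsection{The orbit modulo $v$}

Let $\cO$ be the ring of integers of the maximal unramified extension of $K_v$, and let $\varpi$ be a uniformizer. The varieties $B_g$ are defined over $K(B[\ell^\infty])$ and have good reduction above $v$. Through $w$, each $x_g$ is therefore a point of $\cM(\cO)$. Let $Z\subseteq\cM_\kappa$ be the reduced Zariski closure of the reductions $\bar x_g$ with $g\in N$.

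\begin{proposition}\label{prop_Z}
There is an endomorphism of $\mathcal B|_Z$ whose fibre at each $\bar x_g$, $g\in N$, is induced by $z$. The scheme $Z$ is projective.
\end{proposition}
\begin{proof}
By \eqref{eq_Commute}, $z$ induces an endomorphism of $\bar B_g$ for every $g\in N$. The number $\tr(zz^\dagger)$ and the matrix of $z$ on the $n_0$-torsion do not depend on $g$. Endomorphisms with these two invariants are parametrized by a finite unramified $\cM_\kappa$-scheme.

Two such endomorphisms of the same abelian variety differ by $n_0u$, where $u$ is an endomorphism with $\tr(uu^\dagger)<1/e$ by \eqref{eq_Level}. Since $e\tr(uu^\dagger)$ is an integer and the trace form is positive definite, $u=0$. The parameter scheme is therefore a closed subscheme of $\cM_\kappa$. It contains $Z$, which proves the first claim. We again write $z$ for the resulting endomorphism.

For an abelian variety $C$ over an algebraically closed field of characteristic $p$, let $T_pC$ be the inverse limit of its groups of $p$-power torsion points. Let $\Phi$ be the characteristic polynomial of $z$ on $T_p\bar B$. It is the same for all $\bar B_g$. The analogous polynomial on $Z$ is locally constant wherever the $p$-rank is, so it equals $\Phi$ at each generic point of $Z$.

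Suppose that $Z$ is not proper. Then the abelian variety over some generic point of $Z$ fails to have potentially good reduction at some discrete valuation. Its Raynaud uniformization has a nonzero period lattice $\Xi$, on which $z$ acts, and $\Xi\otimes\Z_p$ is a quotient of $T_p$. Hence $\Phi$ is divisible by a nonconstant polynomial with rational coefficients. In other words, there is a homomorphism $\theta:\mathcal E\to\Qb$ such that $j\circ\theta$ occurs in $T_p\bar B\otimes\Qb_p$ for every embedding $j:\Qb\to\Qb_p$. After conjugating $\theta$, we may assume that it is $F$-linear.

The endomorphism $\pi$ is invertible on $T_p\bar B$. So, for every $j$, the homomorphism $\theta$ extends to a character of $F[\pi]\subseteq\End^0(\bar B)$ whose value at $\pi$ is a $j$-adic unit. The $F$-linear characters of $F[\pi]$ correspond to the weights of $T$ on $W\otimes_F\Ql$. We obtain weights $\chi_j$ such that $j(\chi_j(\pi))$ is a unit, and such that the restriction of $\chi_j$ to $\ft_2$ does not depend on $j$.

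This restriction is nonzero. Indeed, $W\otimes_F\Ql$ is the sum of the irreducible constituents of $V(A)\otimes\Ql$ on which $\fs$ acts nontrivially. Each of them is irreducible under $\fh(A)$, and $\fh_2$ acts on it nontrivially. As an $\fh_2$-module it is thus a multiple of a minuscule representation, which has no zero weight.

Choose a root $\alpha$ of $\fh_2$ with $\langle\chi_j,\alpha^\vee\rangle>0$ for all $j$. Then $\chi_j-\alpha$ is a weight, so $\chi_j(\pi)/\alpha(\pi)$ is an algebraic integer. It follows that $1/\alpha(\pi)$ is integral at every place above $p$. Being a quotient of two eigenvalues of $\pi$, it has absolute value $1$ at all other places. It is therefore a root of unity. This is impossible, because $\pi^\Z$ is dense in the torus $T$.
\end{proof}

\subsection{The interpolation determinant}

\paragraph{Level structures at $\lambda'$.} The image of $\Sh(U_\lambda)$ in $\cM_\C$ contains a dense set of algebraic points, namely the image of $\cG(F)x$. After enlarging $K$, it is defined over $K$. Let $S$ be its normalization, and enlarge $K$ so that the image of $[x,1]$ in $S$ is $K$-rational.

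Fix a $\Z_\ell$-basis $e_1,\dots,e_r$ of the completion $\Lambda_{\lambda'}$. Let $\cY$ be the $r$-fold fibre power of $\mathcal B$ over $\cM$, and let $m$ be a large power of $\ell$. \emph{No implied constant below depends on $m$.}

The abelian variety attached to any point of $\cD\times\cG(F_\lambda)$ carries the $m$-torsion points $e_i/m$. This gives a map
\[
\cD\times\cG(F_\lambda)\longrightarrow (S\times_\cM\cY[m])(\C).
\]
By strong approximation its image is a single connected component $S_m$. Let $\delta$ be the degree of $S_m\to S$, so that $\delta\le m^{O(1)}$. Let $y_g\in\cY(\Qb)$ be the image of $(x,g)$.

Write points of $\cY$ as row vectors $P=(P_1,\dots,P_r)$, so that matrices act on the right. For $\sigma\in\Gal(\Qb/K)$, let $M_\sigma$ be the matrix of $\rho_\ell(\sigma)^{-1}z\rho_\ell(\sigma)$ on $\Lambda_{\lambda'}$. If $g\in N$, the point $\sigma(y_g)$ lies over $x_{{}^\sigma g}$ and has components $\rho_\ell(\sigma)e_i/m$. It belongs to $\cY(\cO)$, and its reduction lies over $Z$ and satisfies
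\begin{equation}\label{eq_Condition}
z(P)=P\,M_\sigma .
\end{equation}

Let $\mathcal S$ be the normalization of the closure of the image of $S$ in $\cM_\cO$. The component $S_m$ has a point over $K(B[m])$, which is unramified at $v$. Hence $\sigma(S_m)$ is the generic fibre of a connected component $\mathcal S_\sigma$ of $\mathcal S\times_\cM\cY[m]$. This component is finite \'etale of degree $\delta$ over $\mathcal S$.

\begin{lemma}\label{lemma_Few}
In a geometric fibre of $\mathcal S_\sigma\to\mathcal S$ lying over $Z$, the number of points satisfying \eqref{eq_Condition} is $O(\delta/m)$, uniformly in $\sigma$.
\end{lemma}
\begin{proof}
Fix a Galois-stable compact open subgroup $J$ of $\cG(F_{\lambda'})\cap U^\lambda$. Its image $J_m$ in $\operatorname{GL}_r(\Z/m)$ preserves $S_m$, and hence $\mathcal S_\sigma$. The components of a point $P$ of $\mathcal S_\sigma$ are linearly independent over $\Z/m$, so $J_m$ acts freely. For the same reason, if $P$ and $P\gamma$ both satisfy \eqref{eq_Condition}, then $\gamma$ commutes with $M_\sigma$ modulo $m$.

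The proportion of solutions in any $J_m$-orbit is therefore at most the reciprocal of the number of $J$-conjugates of $M_\sigma$ modulo $m$. This number does not depend on $\sigma$, because $J$ is Galois-stable. By \eqref{eq_Commute}, the $J$-conjugacy class of $z$ is an $\ell$-adic manifold of positive dimension. So it has $\gg m$ elements modulo $m$.
\end{proof}

\paragraph{A nonzero determinant.} Fix a very ample line bundle $\cH$ on $\cM$. Fix also a symmetric rigidified line bundle $\cL_0$ on $\cY$ and an integer $b\ge1$ such that $\cL_0\otimes\cH^{b-1}$ is very ample. Choose projective coordinates for $\cH$ and for $\cL_0\otimes\cH^{b-1}$. Their products give a projective immersion of $\cY$ over $\Z[1/n_0]$, with hyperplane bundle $\cL=\cL_0\otimes\cH^b$. Set
\[
k=m^2\delta,\qquad R=\delta\binom{k+d}{d}.
\]
Both numbers are at most $m^{O(1)}$. Since $\cL_0^{m^2}\cong[m]^*\cL_0$, we have $\cL^k\cong\cH^{bk}$ on $\cY[m]$.

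Among the monomials of degree $k$ in the coordinates of $\cH$, at least $\binom{k+d}{d}$ are linearly independent on $S$. Since $k\ge\delta$, the monomials of degree $k$ in the coordinates of $\cL_0\otimes\cH^{b-1}$ span all sections on the generic fibre of $S_m\to S$. Taking products, we obtain monomials $f_1,\dots,f_R$ of degree $k$ in the coordinates of $\cL$ that are linearly independent on $S_m$.

\begin{lemma}\label{lemma_Nonzero}
There are $g_1,\dots,g_R\in N$ with $h(y_{g_j})\ll\log m$ and $\det\big(f_i(y_{g_j})\big)\neq0$.
\end{lemma}
\begin{proof}
The image of $S_m$ in $\cY$ has projective degree at most $m^{O(1)}$. To see this, write $m=\ell^i$ and apply B\'ezout's inequality to $i$ copies of the graph of $[\ell]$.

Suppose that a nontrivial linear combination $f$ of the $f_i$ vanishes at $y_g$ for all $g\in\Omega^n$. The zero locus of $f$ on $S_m$ maps to a closed subset of $\cM_\C$ of dimension less than $d$ and degree at most $m^{O(1)}$. So some homogeneous polynomial of degree at most $m^{O(1)}$ in the coordinates of $\cH$ vanishes at all these $x_g$, but not identically on $S$.

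The ratios of those coordinates are ratios of forms of a fixed weight on $\Sh(U_\lambda)$. Substituting these forms gives a nonzero form of weight at most $m^{O(1)}$ that vanishes at $[x,g]$ for all $g\in\Omega^n$. By proposition \ref{prop_Zero}, $n\ll\log m$.

Hence, for some $n\ll\log m$, the matrix $\big(f_i(y_g)\big)_{i\le R,\,g\in\Omega^n}$ has rank $R$. For $g\in\Omega^n$ there is an isogeny $B\to B_g$ of degree $\exp(O(n))$. The height bound now follows from theorem \ref{thm_Heights}.
\end{proof}

\paragraph{Divisibility.} We next show that this determinant is highly divisible at every place above $v$.

\begin{lemma}\label{lemma_Divisible}
Let $\sigma\in\Gal(\Qb/K)$, and give each $\sigma(y_{g_j})$ primitive homogeneous coordinates in $\cO$. Then, uniformly in $\sigma$,
\[
\operatorname{ord}_\varpi\det\big(f_i(\sigma(y_{g_j}))\big)\gg R\,k\,m^{1/d}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal X\to\mathcal S$ be the blow-up of the scheme-theoretic preimage of $Z\subset\cM_\cO$, and let $E$ be its exceptional Cartier divisor. Then $E$ is a $Z$-scheme of dimension at most $d$. It is projective over $\kappa$ by proposition \ref{prop_Z}, and it does not depend on $m$ or $\sigma$.

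Put $\mathcal X'=\mathcal X\times_{\mathcal S}\mathcal S_\sigma$. On the preimage of $E$, condition \eqref{eq_Condition} is an equality between two sections of the \'etale group scheme $\cY[m]$. It therefore defines an open and closed subscheme $E'$ of that preimage. Thus $E'$ is an effective Cartier divisor on $\mathcal X'$, whose normal bundle is pulled back from that of $E$. By lemma \ref{lemma_Few}, the finite \'etale map $E'\to E$ has fibres of size $O(\delta/m)$.

For an integer $t\ge k$, lemma \ref{lemma_Sections} gives
\[
\operatorname{length}_\cO H^0(tE',\cL^k)\le\sum_{i=0}^{t-1}h^0\big(E',\cH^{bk}(-iE)\big)\ll\frac{\delta}{m}\,t^{d+1}.
\]
Take $t=\lfloor c\,k\,m^{1/d}\rfloor$, where $c>0$ is a small constant. For large $m$ we have $t\ge k$. Since $R\ge\delta k^d/d!$, the length is at most $Rt/2$ if $c$ is small enough. So the submodule $\mathcal F'$ of $\mathcal F=\bigoplus_i\cO f_i$ consisting of the sections that vanish on $tE'$ has colength at most $Rt/2$.

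Each point $\sigma(y_{g_j})$ lifts to a point of $\mathcal X'$ with values in a finite extension $\cO'$ of $\cO$. By \eqref{eq_Condition}, the lift reduces into $E'$. Its image in $\cM$ is an $\cO$-point reducing into $Z$, along which the ideal of $Z$ pulls back to $\varpi\cO$. Hence the ideal of $E'$ pulls back to $\varpi\cO'$ along the lift.

It follows that the evaluation map $\mathcal F\to\cO^R$ sends $\mathcal F'$ into $\varpi^t\cO^R$. Its determinant therefore has valuation at least $Rt-Rt/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_Simple}]
Apply the product formula to the nonzero determinant of lemma \ref{lemma_Nonzero}. Every place of $\Qb$ above $v$ is a $\Gal(\Qb/K)$-conjugate of $w$, so lemma \ref{lemma_Divisible} applies at all of them. At the other places we use the trivial bound for a determinant of monomials. We get
\[
R\,k\,m^{1/d}\ll\log R!+k\sum_{j=1}^Rh(y_{g_j})\ll R\,k\log m .
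\]
This is false for large $m$.
\end{proof}

\section{A criterion for $H_\ell$ to decompose as a product}\label{sect_Products}

For a simple factor $\fk$ of $\fh(A)$, let $\Sigma(\fk)$ be the set of simple factors of $\fg(A)$ in which $\fk$ has nonzero image. By theorem \ref{thm_Simple}, \emph{the sets $\Sigma(\fk)$ form a partition of the simple factors of $\fg(A)$.} We now show that they are singletons outside the exceptional cases. This extends \cite[Theorem 1.3.6]{Vasiu}, which concerns a factor $\fk$ mapping onto two factors of $\fg(A)$.

\begin{proposition}\label{prop_Twins}
Let $A$ be an abelian variety over a finitely generated subfield of $\C$, and let $\fs_1\neq\fs_2$ belong to $\Sigma(\fk)$. For $i=1,2$, let $X_i$ be a nontrivial irreducible $\fs_i$-submodule of $V(A)\otimes\Ql$. Then neither map $\fk\to\fs_i$ is onto, and the triple $(\fk,X_1,X_2)$ is exceptional.
\end{proposition}
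\begin{proof}
We may assume that $K$ is a number field. Regard $X_i$ as a representation of $\fg(A)$ through its quotient $\fs_i$. It is admissible, and by theorem \ref{thm_Simple} the algebra $\fh(A)$ acts on it through $\fk$. Proposition \ref{prop_Admissible} shows that $X_1$ and $X_2$ are irreducible minuscule $\fk$-modules. It also shows that, as a $\fk$-module, $X_2$ is isomorphic neither to $X_1$ nor to $X_1^\vee$.

Suppose that $\fk\to\fs_1$ is onto, hence an isomorphism. Use it to transport $X_2$ to a representation $Y$ of $\fs_1$. Then $Y$ and $X_2$ are isomorphic under $\fh(A)$, but not under $\fg(A)$. By theorems \ref{thm_NumberField}(2) and \ref{thm_Known}(3), every Hodge cocharacter has a conjugate $\nu$ with $\nu^{\operatorname{ss}}\in\fh(A)$. This element has the same eigenvalues on $Y$ and on $X_2$. So $Y$ is admissible, which contradicts proposition \ref{prop_Admissible}. The same argument applies to $\fs_2$.

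In particular, the image of $\fk$ in $\mathfrak{gl}(X_i)$ is not $\mathfrak{sl}(X_i)$. Nor is it a full orthogonal algebra $\mathfrak{so}(X_i)$. For in that case $X_i\cong X_i^\vee$ under $\fk$, hence under $\fs_i$ by proposition \ref{prop_Admissible}. The invariant bilinear form is unique up to a scalar, so $\fs_i\subseteq\mathfrak{so}(X_i)$, and $\fk\to\fs_i$ would be onto.

It remains to go through the minuscule representations of the classical algebras.
\begin{itemize}
\item Types $B$ and $C$ have only one, so they do not occur.
\item In type $D_n$ we have excluded the standard representation, and for $n=4$ also the half-spin representations, whose image is $\mathfrak{so}_8$. For odd $n$ the two half-spin representations are dual to each other. This leaves case 2 of definition \ref{def_Exceptional}.
\item In type $A$ we have excluded the standard representation and its dual. This leaves case 1.\qedhere
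\end{itemize}
\end{proof}

\begin{theorem}\label{thm_Main}
Let $A_1,A_2$ be abelian varieties over a finitely generated subfield of $\C$, and let $\ell$ be a prime. At least one of the following holds.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{eq_Main}
H_\ell(A_1\times A_2)=\Big(H(A_1\times A_2)_{\Q_\ell}\cap\big(H_\ell(A_1)\times H_\ell(A_2)\big)\Big)^0 .
\end{equation}
Moreover $H_\ell(A_1\times A_2)=H_\ell(A_1)\times H_\ell(A_2)$ if and only if $H(A_1\times A_2)=H(A_1)\times H(A_2)$.
\item[(b)] The Mumford--Tate conjecture is false both for $A_1$ and for $A_2$. In addition, some simple factor $\fk$ of $\Lie H_\ell(A_1\times A_2)\otimes\Ql$ acts nontrivially on both Tate modules, and $(\fk,X_1,X_2)$ is exceptional for all nontrivial irreducible $\fk$-submodules $X_i\subseteq V_\ell(A_i)\otimes\Ql$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $A=A_1\times A_2$. Let $\Sigma_i$ be the set of simple factors of $\fg(A)$ that act nontrivially on $V(A_i)\otimes\Ql$. Every simple factor lies in $\Sigma_1\cup\Sigma_2$. The map $p_i:\fg(A)\to\fg(A_i)$ is the projection onto the factors in $\Sigma_i$, and $p_i(\fh(A))=\fh(A_i)$.

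\emph{Suppose first that some $\Sigma(\fk)$ meets $\Sigma_1$ and $\Sigma_2$, but not $\Sigma_1\cap\Sigma_2$.} We prove (b). An irreducible constituent of $V(A_i)\otimes\Ql$ is a tensor product of representations of the factors in $\Sigma_i$, and it is irreducible under $\fh(A)$. A tensor product of two nontrivial $\fk$-modules is reducible, so at most one member of $\Sigma(\fk)$ acts on this constituent. Hence every nontrivial irreducible $\fk$-submodule $X_i$ is the restriction of an irreducible module over some $\fs_i\in\Sigma(\fk)\cap\Sigma_i$.

By assumption $\fs_1\neq\fs_2$. By proposition \ref{prop_Twins}, the triple $(\fk,X_1,X_2)$ is exceptional and $\fk\to\fs_i$ is not onto. By theorem \ref{thm_Simple}, the algebras $\fh(A_i)$ and $\fk$ have the same image in $\fs_i$. Thus $\fh(A_i)\ne\fg(A_i)$ for $i=1,2$.

\emph{Suppose now that there is no such $\fk$.} We prove (a). The left side of \eqref{eq_Main} is contained in the right side, and it contains the connected centre of $H(A)_{\Q_\ell}$. It is therefore enough to show that an element $\xi\in\fg(A)$ with $p_i(\xi)\in\fh(A_i)$ for $i=1,2$ lies in $\fh(A)$.

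The partition into the sets $\Sigma(\fk)$ decomposes $\fg(A)$, $\fh(A)$ and the maps $p_i$ compatibly. So we may assume that $\xi$ lies in the sum of the members of a single $\Sigma(\fk)$. Then $p_i(\xi)=p_i(\eta_i)$ for some $\eta_1,\eta_2\in\fk$. If $\Sigma(\fk)\subseteq\Sigma_i$ for some $i$, then $\xi=\eta_i$. Otherwise $\Sigma(\fk)$ contains some $\fs\in\Sigma_1\cap\Sigma_2$. The elements $\eta_1,\eta_2$ have the same image in $\fs$, and $\fk$ injects into $\fs$. Hence $\xi=\eta_1=\eta_2$. This proves \eqref{eq_Main}.

If $H(A)=H(A_1)\times H(A_2)$, then \eqref{eq_Main} gives $H_\ell(A)=H_\ell(A_1)\times H_\ell(A_2)$. Conversely, assume the latter equality. Then no simple factor of $\fh(A)$ acts nontrivially on both Tate modules, so $\Sigma_1\cap\Sigma_2=\emptyset$. By theorem \ref{thm_Known}(3), the connected centre of $H(A)$ is the product of those of the $H(A_i)$. Comparing dimensions gives $H(A)=H(A_1)\times H(A_2)$.
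\end{proof}

\section{Applications}\label{sect_Applications}

Let $A$ be geometrically simple of type I, II or III in Albert's classification. Suppose that its geometric endomorphism algebra has degree $d^2$ over a centre of degree $e$. The relative dimension of $A$ is $\dim A/(de)$. The irreducible constituents of $V_\ell(A)\otimes\Ql$ under $H_\ell(A)$ are self-dual, and their dimension is twice the relative dimension.

\begin{corollary}\label{cor_Cases}
Statement (a) of theorem \ref{thm_Main} holds for every $\ell$ in each of the following cases:
\begin{enumerate}
\item the Mumford--Tate conjecture holds for $A_1$;
\item the geometrically simple factors of $A_1$ have dimension at most $9$;
\item $\dim A_1+\dim A_2\le 24$;
\item $A_1\times A_2$ has no geometrically simple factor of type IV, and $A_1$ has none of relative dimension divisible by $16$.
\end{enumerate}
\end{corollary}
\begin{proof}
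Suppose that (b) holds. This contradicts case 1 at once. For the other cases, choose $X_i$ inside the Tate module of a geometrically simple factor $B_i$ of $A_i$.

In case 2 of definition \ref{def_Exceptional}, the dimension of $X_i$ is divisible by $32$. So $\dim B_i\ge16$. If $B_i$ is not of type IV, its relative dimension is divisible by $16$.

In case 1 of the definition we have $m\ge6$. If $X_i$ is self-dual, then $\dim X_i\ge\binom63=20$, so $\dim B_i\ge10$. If it is not, then $B_i$ is of type IV and both $X_i$ and $X_i^\vee$ occur in its Tate module, so $\dim B_i\ge\binom62=15$. At most one of $X_1,X_2$ is self-dual.

Thus in both cases $\dim B_1\ge10$ and $\dim B_1+\dim B_2\ge25$, and the hypothesis of case 4 fails.
\end{proof}

The last corollary needs no restriction on types or dimensions.

\begin{corollary}\label{cor_Family}
Let $A_0,A_1,\dots,A_n$ be abelian varieties over a finitely generated subfield of $\C$, and suppose that $H(A_i\times A_j)=H(A_i)\times H(A_j)$ for all $i\neq j$. Then $H_\ell(A_0\times A_i)=H_\ell(A_0)\times H_\ell(A_i)$ for all but at most $\frac12\dim A_0$ indices $i\ge1$.
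\end{corollary}
\begin{proof}
Put $A=\prod_iA_i$. By hypothesis, each simple factor of $\fg(A)$ acts nontrivially on exactly one $V(A_i)$.

Suppose that the conclusion fails for $i$. By theorem \ref{thm_Known}(3), the connected centre of $H_\ell(A_0\times A_i)$ is the product of those of the factors. So some simple factor $\fk$ of $\fh(A)$ acts nontrivially on the Tate modules of both $A_0$ and $A_i$. Then $\Sigma(\fk)$ has at least two members, one of which acts on $V(A_i)$. Different indices $i$ give different members.

By proposition \ref{prop_Twins}, the members of $\Sigma(\fk)$ give representations of $\fk$ any two of which form an exceptional triple. Definition \ref{def_Exceptional} then shows that $|\Sigma(\fk)|\le\frac12\operatorname{rk}\fk$. The algebras $\fk$ in question are simple factors of $\fh(A_0)$, so their ranks add up to at most $\dim A_0$.
\end{proof}

\end{document}
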